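\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title{Principal eigenvalues for fully nonlinear equations\\ in punctured domains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $F(D^2u)+\mu|x|^{-\gamma}u=0$ in $\Omega\setminus\{0\}$ which vanish on $\partial\Omega$, for an arbitrary uniformly elliptic, positively homogeneous operator $F$ and $\gamma>0$. For $\gamma\le2$ we prove that they are unique up to a factor, with no condition at the origin. The principal eigenvalue is positive if and only if $\gamma\le2$ and either $\gamma<d_+$ or $d_-<2$, where $d_\pm$ are the effective dimensions of the two fundamental solutions of $F$. For $\gamma<2$ we determine when the results known for radial solutions remain true. In particular, Lipschitz regularity for $\gamma=1$ can fail. For $\gamma=2$ we find the Hardy constant of every such $F$, the profile of the eigenfunction at the origin, and the rate of convergence of the eigenvalues of perforated domains.
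\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain containing the origin. We write $r=|x|$, $B_s=B(0,s)$, and $D^*=D\setminus\{0\}$ for any set $D$. For $\gamma>0$ we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{cl}
F(D^2u)+\mu\,r^{-\gamma}u=0,\quad u>0&\text{in }\Omega^*,\\
u=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Solutions are viscosity solutions, continuous in $\overline\Omega\setminus\{0\}$. Nothing is prescribed at the origin.

For the Laplacian in dimension $N\ge3$ the problem is governed by Hardy's inequality. The first eigenvalue is positive and has a bounded eigenfunction if $\gamma<2$. It equals $(N-2)^2/4$ in every domain if $\gamma=2$, and it vanishes if $\gamma>2$.

Our only assumptions on $F$ are that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{F}
\M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y),\qquad F(tX)=tF(X)
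\end{equation}
for all symmetric matrices $X,Y$ and all $t\geq0$. Here $\M^+(X)=\M^+_{\lambda,\Lambda}(X)=\Lambda\tr X^+-\lambda\tr X^-$ and $\M^-(X)=-\M^+(-X)$ are Pucci's operators. On $\Omega$ we assume that
\begin{equation}\label{O}
\text{there is }\zeta\in C(\overline\Omega)\text{ with }F(D^2\zeta)\le-1\text{ in }\Omega,\quad\zeta=0\text{ on }\partial\Omega.
\end{equation}
This holds in every Lipschitz domain \cite{CKLS}, and it is necessary for \eqref{P} to have a solution with $\mu\ge0$ (Remark \ref{nec}). As in \cite{BNV}, for a domain $D$ and a positive weight $V$ we set
$$
\bl(V,D)=\sup\{\mu:\ \exists\,u\in C(D),\ u>0,\ F(D^2u)+\mu Vu\le0\text{ in }D\}.
$$
With $V_\epsilon=(r^2+\epsilon^2)^{-\gamma/2}$, the principal eigenvalue of \eqref{P} and its two natural approximations are
$$
\bl_\gamma=\bl(r^{-\gamma},\Omega^*),\qquad
\bl_{\gamma,\delta}=\bl(r^{-\gamma},\Omega\setminus\overline{B_\delta}),\qquad
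\bl_\gamma^\epsilon=\bl(V_\epsilon,\Omega).
$$

The closest earlier work is that of Birindelli, Demengel and Leoni \cite{BDL}. They assume that $\Omega$ is a ball, that $F$ is rotationally invariant and that $\tilde N_+>2$, where
$$
\tilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad\tilde N_-=\frac\Lambda\lambda(N-1)+1.
$$
For $\gamma<2$ they prove that $\bl_\gamma$ is positive, is the limit of both approximations, and has a radial eigenfunction which is positive at the origin. This eigenfunction is $C^1$, Lipschitz or $C^{0,2-\gamma}$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. For $\gamma=2$ they solve the problem for $F=\M^\pm$. They leave open whether all positive eigenfunctions are radial, and whether a general $F$ has an eigenfunction for $\gamma=2$. The subsequent work that we know of, on degenerate operators and on absorption terms, also concerns radial solutions in balls; see \cite{BDL2,D1,D2} and the survey \cite{L}.

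We remove all three assumptions. Our first result answers the two questions.

\begin{theo}\label{T1}
Let $0<\gamma\le2$. Problem \eqref{P} has a solution if and only if $\mu\le\bl_\gamma$, and the solution is unique up to a positive factor. Moreover,
$$\bl_\gamma=\lim_{\delta\to0}\bl_{\gamma,\delta}=\lim_{\gamma'\uparrow\gamma}\bl_{\gamma'}.$$
\end{theo}

In particular, every solution is radial if $\Omega=B_1$ and $F$ is rotationally invariant. We denote by $u_\gamma$ the solution with $\mu=\bl_\gamma$ and call it the principal eigenfunction.

To describe $u_\gamma$ we need the fundamental solutions of Armstrong, Sirakov and Smart \cite[Theorem 3 and Remark 1.4]{ASS}. Let $e_d(s)=s^{2-d}/(2-d)$ for $d\ne2$ and $e_2(s)=\log s$. There exist unique numbers $d_\pm\in[\tilde N_+,\tilde N_-]$ for which there are positive, $1$-homogeneous functions $\rho_\pm\in C^1(\R^N\setminus\{0\})$ such that
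\begin{equation}\label{E}
E_+=-e_{d_+}(\rho_+)\quad\text{and}\quad E_-=e_{d_-}(\rho_-)\qquad\text{solve }F(D^2E_\pm)=0\text{ in }\R^N\setminus\{0\}.
\end{equation}
One has $d_\pm=\tilde N_\pm$ for $\M^+$, and $d_\pm=\tilde N_\mp$ for $\M^-$. Below, $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

\begin{theo}\label{T2}
Let $0<\gamma<2$.
\begin{itemize}
\item[(i)] If $d_-\ge2$ and $\gamma<d_+$, then $\bl_\gamma>0$, and $u_\gamma$ extends continuously to $\overline\Omega$ with $u_\gamma(0)>0$. It belongs to $C^1(\Omega)$ if $\gamma<1$ and to $C^{0,2-\gamma}_{\rm loc}(\Omega)$ if $\gamma>1$. For $\gamma=1$ one has $|Du_1|\le C|\log r|$ near the origin, and $u_1$ is locally Lipschitz in $\Omega$ if either $F$ is rotationally invariant or $\Omega=-\Omega$.
\item[(ii)] If $d_-\ge2$ and $\gamma\ge d_+$, then $\bl_\gamma=0$.
\item[(iii)] If $d_-<2$, then $\bl_\gamma>0$ and $u_\gamma\asymp r^{2-d_-}$ near the origin.
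\item[(iv)] One has $\lim_{\epsilon\to0}\bl^\epsilon_\gamma=\bl_\gamma$ if and only if $d_-\ge2$.
\end{itemize}
\end{theo}

If $\tilde N_+\ge2$, we are always in case (i). If $\tilde N_+<2$, the critical exponent of $\M^+$ drops from $2$ to $\tilde N_+$, while the eigenfunction of $\M^-$ vanishes at the origin. A drop of the critical exponent was observed in \cite{BDL2} for the degenerate operator given by the largest eigenvalue of the Hessian.

The logarithm in (i) cannot be removed.

\begin{theo}\label{T3}
For $N=5$ there are an operator $F$ satisfying \eqref{F}, with $d_-\ge2$, and a smooth domain $\Omega$ such that $\osc_{B_s}u_1\asymp s|\log s|$ as $s\to0$.
\end{theo}

Let now $\gamma=2$. For each $\alpha\in\R$ there are a unique number $h(\alpha)$ and a unique positive $(-\alpha)$-homogeneous function $\Phi_\alpha$ such that
\begin{equation}\label{Phi}
F(D^2\Phi_\alpha)+h(\alpha)r^{-2}\Phi_\alpha=0\quad\text{in }\R^N\setminus\{0\},\qquad\max_{\partial B_1}\Phi_\alpha=1.
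\end{equation}
The function $h$ is locally Lipschitz and tends to $-\infty$ as $|\alpha|\to\infty$ (Proposition \ref{hom}). If $F$ is rotationally invariant, then $\Phi_\alpha=r^{-\alpha}$ and
\begin{equation}\label{hrad}
h(\alpha)=-F\big(\diag(\alpha(\alpha+1),-\alpha,\dots,-\alpha)\big).
\end{equation}
Let $\bar\alpha$ be the largest maximum point of $h$, and define $A$ and $I$ on $[0,\infty)$ by
$$
A'=h(A)-h(\bar\alpha),\quad A(0)=\bar\alpha+1,\qquad I(t)=\int_0^t(A(s)-\bar\alpha)\,ds.
$$

\begin{theo}\label{T4}
Let $\gamma=2$.
\begin{itemize}
\item[(i)] For every $\Omega$ one has $\bl_2=\max_\R h$. This number is positive if and only if $d_+>2$ or $d_-<2$.
\item[(ii)] As $x\to0$, $u_2(x)=(1+o(1))\,\Theta(r)\Phi_{\bar\alpha}(x)$, where $\Theta$ is decreasing and
$$c\,I(|\log r|)-C\le\log\Theta(r)\le C\,I(|\log r|)+C.$$
In particular, $u_2/\Phi_{\bar\alpha}$ has a finite limit at the origin if and only if
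$$\int_{\bar\alpha}^{\bar\alpha+1}\frac{\alpha-\bar\alpha}{\bl_2-h(\alpha)}\,d\alpha<\infty.$$
\item[(iii)] One has $\lim_{\epsilon\to0}\bl_2^\epsilon=\max_{\alpha\ge0}h(\alpha)$, which equals $\bl_2$ if $d_-\ge2$. Moreover,
$$\int_\R\frac{d\alpha}{\bl_{2,\delta}-h(\alpha)}\asymp|\log\delta|\qquad\text{as }\delta\to0.$$
\end{itemize}
\end{theo}

Statement (i) is a nonlinear counterpart of Agmon's description of the principal eigenvalue of periodic linear operators \cite{Ag}, with dilations in place of translations. In the linear theory $h$ is smooth and strictly concave. Here it may have a corner or be flat at its maximum, and the factor $\Theta=|\log r|$ found in \cite{BDL} for Pucci's operators may be absent (Remark \ref{ex}).

Finally, the nonexistence result of \cite{BDL} for smooth radial supersolutions holds in general.

\begin{theo}\label{T5}
If $\gamma>2$, then $\bl_\gamma=0$.
\end{theo}

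\section{Existence and uniqueness: proof of Theorem \ref{T1}}

We use freely the Alexandrov--Bakelman--Pucci (ABP) estimate, the strong maximum principle, Harnack's inequality (with bounded zero order term and right hand side), and the interior H\"older and $C^{1,\beta}$ estimates; see \cite{CC,QS}. We also use the following facts, for which we refer to \cite[Lemma 3.2, Theorems 2.2 and 2.3]{Ar}. The second one is due to Ishii and Yoshimura.
\begin{itemize}
\item If $u,v,f,g$ are continuous, $F(D^2u)\ge f$ and $F(D^2v)\le g$, then $\M^+(D^2(u-v))\ge f-g$.
\item Let $D$ be a smooth bounded domain and let $V$ be smooth and positive in $\overline D$. Then $\bl(V,D)\in(0,\infty)$ has a positive eigenfunction in $C(\overline D)\cap C^1(D)$ which vanishes on $\partial D$. If $\mu<\bl(V,D)$ and $0\le f\in C(\overline D)$, the equation $F(D^2u)+\mu Vu=-f$ has a nonnegative solution which vanishes on $\partial D$.
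\end{itemize}

After a dilation we may assume that $\overline{B_2}\subset\Omega$. We fix $x_0\in\partial B_1$ and smooth domains $\Omega_n\Subset\Omega_{n+1}$ which contain $\overline{B_2}$ and exhaust $\Omega$. For $n\ge3$ we set $D_n=\Omega_n\setminus\overline{B_{1/n}}$.

The next lemma is a form of a comparison argument from \cite{BNV}.

\begin{lemme}\label{comp}
Let $D$ be a bounded domain, let $q\in C(D)$ be bounded, and let $u,v\in C(\overline D)$ satisfy $F(D^2u)+qu\ge0\ge F(D^2v)+qv$ in $D$. Assume that $v>0$ in $D$ and $v\not\equiv0$ on $\partial D$. If $u\le v$ on $\partial D$, then $u\le v$ in $D$.
\end{lemme}

\begin{proof}
By the ABP estimate there is a nonempty compact set $K\subset D$ such that $\M^++q$ satisfies the maximum principle in $D\setminus K$. Let $\tau=\max\{1,\max_Ku/v\}$. Then $u-\tau v\le0$ on $K\cup\partial D$, hence in $D$. If $\tau>1$, this function vanishes at a point of $K$, hence identically. This gives $\tau v\le v$ on $\partial D$, a contradiction.
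\end{proof}

\begin{lemme}\label{cpt}
Let $q_n\to q$ locally uniformly in $\overline\Omega\setminus\{0\}$, with $q_n$ continuous. Let $v_n>0$ solve $F(D^2v_n)+q_nv_n=0$ in $\Omega_n\setminus\overline{B_{2/n}}$, with $v_n=0$ on $\partial\Omega_n$ and $v_n(x_0)=1$. Then a subsequence converges locally uniformly in $\Omega^*$ to a positive solution of $F(D^2v)+qv=0$ which vanishes continuously on $\partial\Omega$.
\end{lemme}

\begin{proof}
Harnack's inequality and the H\"older estimates give everything except the boundary condition. If $K\supset\overline{B_1}$ is a large compact subset of $\Omega$, the ABP estimate gives
$$\sup_{\Omega_n\setminus K}v_n\le\max_{\partial K}v_n+\frac12\sup_{\Omega_n\setminus K}v_n$$
for large $n$. Thus $v_n\le C$ and $F(D^2v_n)\ge-C$ in $\Omega_n\setminus\overline{B_1}$. By comparison, $v_n\le C'\zeta$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
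By definition there is no solution for $\mu>\bl_\gamma$. Let $\lambda_n=\bl(r^{-\gamma},D_n)$, and let $\varphi_n$ be the corresponding eigenfunction with $\varphi_n(x_0)=1$. The sequence $\lambda_n$ decreases to some $\mu\ge\bl_\gamma$. By Lemma \ref{cpt}, a subsequence of $\varphi_n$ converges to a solution of \eqref{P}, so $\mu=\bl_\gamma$. For $\mu<\bl_\gamma$ we apply Lemma \ref{cpt} to normalized solutions of $F(D^2v)+\mu r^{-\gamma}v=-f_n$ in $D_n$, $v=0$ on $\partial D_n$, where $0\le f_n\not\equiv0$ is supported in $D_n\cap B_{2/n}$.

If $\Omega\subset B_R$, $\delta\le1/n$ and $\gamma'<\gamma$, then
$$
\bl_\gamma\le\bl_{\gamma,\delta}\le\lambda_n,\qquad R^{\gamma'-\gamma}\bl_\gamma\le\bl_{\gamma'}\le n^{\gamma-\gamma'}\lambda_n.
$$
This proves the two limits.

For uniqueness we adapt an argument used by Pinchover \cite{P} for linear Fuchsian operators. Let $u,v$ solve \eqref{P}. For $s\leq1$ let $m(s)$ and $M(s)$ be the minimum and the maximum of $u/v$ on $\partial B_s$. By Lemma \ref{comp},
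$$m(s)v\le u\le M(s)v\qquad\text{in }\Omega\setminus B_s.$$
Hence $m(s)$ decreases to some $m_0\ge0$ as $s\downarrow0$. The function $w=u-m_0v$ is nonnegative and satisfies
$$\M^-(D^2w)\le-\mu r^{-\gamma}w\le\M^+(D^2w).$$
Since $\gamma\le2$, both $w$ and $v$ satisfy Harnack's inequality on $\partial B_s$ with a constant independent of $s$. Therefore $M(s)-m_0\le C(m(s)-m_0)\to0$, and $u=m_0v$.
\end{proof}

We keep the notation $\lambda_n,\varphi_n$ and normalize $u_\gamma(x_0)=1$, so that $\varphi_n\to u_\gamma$. Since $\bl_\gamma^\epsilon$ decreases as $\epsilon\downarrow0$, it has a limit $\bl_\gamma^0\ge0$.

\begin{lemme}\label{reg}
One has $\bl^0_\gamma=\inf_{\epsilon,n}\bl(V_\epsilon,\Omega_n)$. For $\mu=\bl_\gamma^0$, problem \eqref{P} has a solution with $\inf_{B_1^*}u>0$. In particular $\bl^0_\gamma\le\bl_\gamma$.
\end{lemme}

\begin{proof}
For fixed $\epsilon$, a subsequence of the normalized eigenfunctions in $\Omega_n$ converges to a positive solution in $\Omega$. Hence $\bl(V_\epsilon,\Omega_n)\downarrow\bl_\gamma^\epsilon$. This gives the first assertion and, by monotonicity, $\bl(V_{1/n},\Omega_n)\to\bl_\gamma^0$. We apply Lemma \ref{cpt} to the corresponding eigenfunctions, each of which attains its minimum over $\overline{B_1}$ on $\partial B_1$.
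\end{proof}

\begin{rema}\label{nec}
Suppose that \eqref{P} has a solution $u$ with $\mu\ge0$. The solutions $\zeta_n$ of $F(D^2\zeta_n)=-1$ in $\Omega_n$, $\zeta_n=0$ on $\partial\Omega_n$, increase to a bounded solution $\zeta$ in $\Omega$. For every compact neighborhood $K\subset\Omega$ of the origin, the ABP estimate gives $\zeta_n\le C_Ku+C|\Omega\setminus K|^{1/N}$ in $\Omega_n\setminus K$. Hence $\zeta$ tends to zero on $\partial\Omega$, and \eqref{O} holds.
\end{rema}

\section{The case $\gamma<2$: proof of Theorems \ref{T2} and \ref{T3}}

\subsection{Barriers and comparison across the origin}

Functions of $\rho_\pm$ will replace radial functions. We set $L_dW=W''+(d-1)W'/s$.

\begin{lemme}\label{ode}
Let $W$ be a $C^2$ function on an open interval of $(0,\infty)$. Let $(\rho,d)=(\rho_+,d_+)$ and $W'\le0$, or $(\rho,d)=(\rho_-,d_-)$ and $W'\ge0$. If $L_dW\le0$, then
$$C\,(L_dW)(\rho)\le F\big(D^2(W(\rho))\big)\le c\,(L_dW)(\rho),$$
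where $c$ and $C$ do not depend on $W$.
\end{lemme}

\begin{proof}
Write $W(\rho)=G(E)$, with $E=E_\pm$ from \eqref{E}. Then $G'\ge0$ and, formally,
$$D^2(G(E))=G'(E)D^2E+(L_dW)(\rho)\,D\rho\otimes D\rho.$$
Since $x\cdot D\rho=\rho$, we have $|D\rho|\asymp1$, and the inequalities follow from \eqref{F}. If $G'>0$, the computation is justified by composing test functions with $G^{-1}$, because $E\in C^1$. In general we add $\epsilon E$ to $G(E)$ and let $\epsilon\to0$.
\end{proof}

We say that a function $v$, defined in a punctured neighborhood of the origin, has \emph{property} (m) if
$$v-\ell\ge\min_{\partial B_s}(v-\ell)\quad\text{in }B_s^*$$
for all affine functions $\ell$ and all small $s$. If $d_-\ge2$, this inequality holds whenever $v\in C(\overline{B_s}\setminus\{0\})$ is bounded below and $F(D^2v)\le0$ in $B_s^*$. Indeed $E_-\to-\infty$ at the origin, so we can compare $v-\ell$ with $\min_{\partial B_s}(v-\ell)+\epsilon(E_--\max_{\partial B_s}E_-)$ and let $\epsilon\to0$. In particular,
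\begin{equation}\label{m}
\text{if }d_-\ge2,\text{ then }u_\gamma\text{ has property (m) and }\inf_{B_1^*}u_\gamma>0.
\end{equation}

The origin need not be removable for the Pucci inequalities satisfied by a difference of solutions. We get around this by tilting with linear functions, a device familiar from the study of removable singularities \cite{CLN}.

\begin{lemme}\label{punct}
Let $D\ni0$ be a bounded domain. Let $v\in C(\overline D\setminus\{0\})$ have property {\rm(m)}, and let $w\in C(\overline D)$ be differentiable at $0$. If $\M^-(D^2(v-w))\le0$ in $D^*$ and $v\ge w$ on $\partial D$, then $v\ge w$ in $D^*$.
\end{lemme}

\begin{proof}
Let $k=\liminf_{x\to0}(v-w)>-\infty$. By the minimum principle in $D^*$, it suffices to prove that $k\ge0$. Otherwise let $\epsilon=-k/\diam D$. For $|p|\le\epsilon$ the minimum principle gives $v-w-p\cdot x\ge k$ in $D^*$. Hence $v-w-k\ge\epsilon r$. For $\ell(x)=k+w(0)+Dw(0)\cdot x$ we obtain $v-\ell\ge\epsilon r/2$ near the origin, while $\liminf_{x\to0}(v-\ell)=0$. This contradicts (m).
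\end{proof}

\subsection{Positivity and stability of the principal eigenvalue}

The next two propositions contain statements (ii), (iii) and (iv) of Theorem \ref{T2}.

\begin{prop}\label{polar}
Let $d_-\ge2$ and $\gamma\le2$. Then $\bl_\gamma^0=\bl_\gamma$. If moreover $\gamma\ge d_+$, then $\bl_\gamma=0$.
\end{prop}

\begin{proof}
Let $\phi$ be the eigenfunction associated with $\nu=\bl(V_\epsilon,\Omega_n)$. By \eqref{m}, $\tau=\inf_{\Omega_n^*}u_\gamma/\phi$ is positive. For $w=\tau\bl_\gamma\phi/\nu$ we have
$$F(D^2u_\gamma)\le-\tau\bl_\gamma V_\epsilon\phi=F(D^2w)\quad\text{in }\Omega_n^*.$$
Lemma \ref{punct} gives $u_\gamma\ge w$, so $\bl_\gamma\le\nu$ by the definition of $\tau$. Lemma \ref{reg} now yields $\bl_\gamma^0=\bl_\gamma$.

Let $\gamma\ge d=d_+$ and suppose that $\bl_\gamma>0$. Fix $s_0$ such that $D=\{\rho_+<s_0\}\cup\{0\}\subset B_1$. By \eqref{m}, $F(D^2u_\gamma)\le-c\rho_+^{-\gamma}$ in $D^*$. Take continuous functions $0\le g_k(s)\uparrow s^{-\gamma}$ which vanish near $s=0$, and set
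$$W_k(s)=\int_s^{s_0}\sigma^{1-d}\int_0^\sigma t^{d-1}g_k(t)\,dt\,d\sigma.$$
Then $W_k'\le0$ and $L_dW_k=-g_k$. The function $W_k(\rho_+)$ is constant near the origin and vanishes on $\partial D$. Lemmas \ref{ode} and \ref{punct} give $u_\gamma\ge cW_k(\rho_+)$ in $D^*$, with $c$ independent of $k$. But $W_k\to\infty$ in $(0,s_0)$ because $\gamma\ge d$, a contradiction.
\end{proof}

\begin{prop}\label{nonpolar}
Let $d_-<2$. Then $\bl_\gamma>0$ for all $\gamma\le2$. If $\gamma<2$, then $u_\gamma\asymp r^{2-d_-}$ near the origin and $\bl_\gamma^0<\bl_\gamma$.
\end{prop}

\begin{proof}
Let $b=2-d_-$, so that $L_{d_-}s^p=p(p-b)s^{p-2}$. By Lemma \ref{ode}, $w=\rho_-^{b/2}$ satisfies $F(D^2w)\le-cr^{-2}w$. This proves the first assertion.

Let $0<\kappa<2-\gamma$ and $v=\rho_-^b-\rho_-^{b+\kappa}$. In a small punctured ball $B_s^*$ we have $v>0$ and
$$F(D^2v)\le-cr^{b+\kappa-2}\le-\lambda_nr^{-\gamma}v\qquad\text{for all }n.$$
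Lemma \ref{comp} in $B_s\setminus\overline{B_{1/n}}$ gives $\varphi_n\le Cv$, hence $u_\gamma\le Cr^b$. On the other hand, $F(D^2u_\gamma)\le0$ and $E_-$ vanishes at the origin, so $u_\gamma\ge cE_-$ in $B_1^*$ by comparison. Since $u_\gamma$ tends to zero at the origin, Lemma \ref{reg} and uniqueness show that $\bl_\gamma^0<\bl_\gamma$.
\end{proof}

\subsection{Regularity of the eigenfunction}

In this subsection $d_-\ge2$ and $\gamma<\min\{2,d_+\}$. Since $L_{d_+}(-s^{2-\gamma})=-(2-\gamma)(d_+-\gamma)s^{-\gamma}$, the function $z=-\rho_+^{2-\gamma}$ satisfies $F(D^2z)\le-cr^{-\gamma}$. Using the supersolution $C+z$, we see that $\bl_\gamma>0$.

For $k$ large and $s_0$ small, $1+kz$ takes values in $[\frac12,1]$ in $B_{s_0}$ and is a supersolution in $B_{s_0}^*$ for every $\lambda_n$. By Lemma \ref{comp}, the $\varphi_n$ are uniformly bounded. Hence $F(D^2\varphi_n)\ge-Cr^{-\gamma}$. If $\ell$ is affine and $1/n<s\le1$, then on $\partial B_{1/n}$ we have
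$$\varphi_n-\ell=-\ell\le\max_{\partial B_s}(-\ell)\le\max_{\partial B_s}(\varphi_n-\ell).$$
So we can compare $\varphi_n-\ell$ with $\max_{\partial B_s}(\varphi_n-\ell)+C(z+\sup_{B_s}|z|)$ in $B_s\setminus\overline{B_{1/n}}$. Letting $n\to\infty$, we find a constant $K$ such that $u=u_\gamma$ satisfies
\begin{equation}\label{class}
\begin{gathered}
-Kr^{-\gamma}\le F(D^2u)\le0\quad\text{in }B_1^*,\\
\min_{\partial B_s}(u-\ell)\le u-\ell\le\max_{\partial B_s}(u-\ell)+Ks^{2-\gamma}\quad\text{in }B_s^*,
\end{gathered}
\end{equation}
for all $s\le1$ and all affine $\ell$. These inequalities are enough to run Caffarelli's approximation scheme \cite[Chapter 8]{CC}. For the logarithmic modulus with data in $L^N$, compare \cite{T}.

\begin{lemme}\label{flat}
There are $\beta,\vartheta,\kappa\in(0,1)$ with the following property. If $|u|\le1$ and $u$ satisfies \eqref{class} with $K=\kappa$, then $|u-\ell|\le\vartheta^{1+\beta}$ in $B_\vartheta^*$ for some affine $\ell$.
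\end{lemme}

\begin{proof}
By the interior estimates we can fix $\beta$ and $\vartheta<\frac12$ such that every solution of $F(D^2H)=0$ in $B_{1/2}$ with $|H|\le1$ is within $\frac12\vartheta^{1+\beta}$ of an affine function in $\overline{B_\vartheta}$. Suppose that the conclusion fails for functions $v_j$ with constants $K_j\to0$. A subsequence converges locally uniformly in $B_1^*$ to a solution of $F(D^2v)=0$, and both $v$ and $-v$ have property (m).

Let $H$ solve $F(D^2H)=0$ in $B_{1/2}$ with $H=v$ on $\partial B_{1/2}$. Lemma \ref{punct}, applied to $(v,H)$ and to $(-v,-H)$, gives $v=H$. Hence there is an affine $\ell$ such that $|v_j-\ell|\le\frac34\vartheta^{1+\beta}$ on $\partial B_\vartheta$ for large $j$. By \eqref{class}, $|v_j-\ell|\le\vartheta^{1+\beta}$ in $B_\vartheta^*$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Let $u=u_\gamma$ and $\omega(s)=\min_\ell\sup_{B_s^*}|u-\ell|$, the minimum being attained at $\ell_s$. Applying Lemma \ref{flat} to a multiple of $(u-\ell_s)(sx)$, we get
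$$\omega(\vartheta s)\le\vartheta^{1+\beta}\max\{\omega(s),Ks^{2-\gamma}/\kappa\}.$$
By induction, $\omega(s)\le Cs^\sigma$ with $\sigma=\min\{2-\gamma,1+\beta\}$. The interior gradient estimate then gives
\begin{equation}\label{grad}
|Du-D\ell_{2s}|\le Cs^{\sigma-1}\qquad\text{for }s/2\le r\le s\le1/2.
\end{equation}
We sum the oscillations of $Du$ over dyadic annuli. If $\gamma<1$, then $Du$ has a limit at the origin. If $\gamma=1$, then $|Du|\le C|\log r|$. If $\gamma>1$, then $|Du|\le Cr^{1-\gamma}$. This is the stated regularity, and $u(0)>0$ by \eqref{m}.

It remains to prove the Lipschitz bounds for $\gamma=1$. If $\Omega=-\Omega$, then $u(-x)$ also solves \eqref{P}, so $u$ is even by uniqueness. We may then replace $\ell_s$ by its even part, which is constant, and \eqref{grad} gives $|Du|\le C$.

Let $F$ be rotationally invariant. For $|e|=1$ set $y=x\cdot e$ and $w(x)=u(x)-u(x-2ye)$. Since $|w|\le Cr^{1/2}$, we have $\M^+(D^2w)\ge-Cy^{-1/2}$ in the half ball $B_{s_0}\cap\{y>0\}$, and $w=0$ for $y=0$. If $s_0$ is small, $v=r^2+y-y^{3/2}$ satisfies $v\ge r^2$ and $\M^+(D^2v)\le-\frac\lambda2y^{-1/2}$ there. Thus $w\le Cv\le C'r$, uniformly in $e$. Any two points of $\partial B_s$ are exchanged by such a reflection, so $\osc_{\partial B_s}u\le Cs$. By \eqref{class}, $\osc_{B_s}u\le Cs$, and the interior gradient estimate gives $|Du|\le C$.
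\end{proof}

\subsection{An eigenfunction which is not Lipschitz}

We now prove Theorem \ref{T3}. We first choose the function and then construct the operator from its Hessians. This method and the use of Cartan's cubic come from the work of Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV,NV}. A symmetric matrix or quadratic form is called indefinite if it has eigenvalues of both signs, and $|\cdot|$ is the operator norm.

\medskip\noindent\emph{Step 1: the function.}
Identify $\R^5$ with the traceless symmetric $3\times3$ matrices, with scalar product $\tr(XY)$. Let $\psi$ be the restriction of $P(X)=\sqrt6\tr X^3$ to the unit sphere $S^4$. It is odd, and its spherical Hessian at $\theta$ is $\nabla^2\psi=D^2P|_{\theta^\perp}-3\psi\,\mathrm{Id}$.

Up to conjugation, $\theta$ is diagonal with entries $\xi_j=\sqrt{2/3}\cos(\phi+2\pi j/3)$. Then $\psi=\cos3\phi$, $\max\xi_j\ge1/\sqrt6$ and $\min\xi_j\le-1/\sqrt6$. On the three off-diagonal unit vectors, which are orthogonal to $\theta$, the form $D^2P$ takes the values $-3\sqrt6\,\xi_j$. One of these is at least $3$ and one is at most $-3$. Hence
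\begin{equation}\label{cartan}
\nabla^2\psi+k\psi\,\mathrm{Id}\ \text{ is indefinite at every point of }S^4\text{ if }0<k<6.
\end{equation}

Let $U_0(r)=6r^{-3/2}J_3(2\sqrt r)=\prod_j(1-r/R_j)$, where $J_3$ is the Bessel function and $0<R_1<R_2<\cdots$. It solves $rU_0''+4U_0'+U_0=0$. The first positive zero of $J_3$ is less than $6.4$, so $R_1<11$. Logarithmic differentiation of the product shows that
\begin{equation}\label{bessel}
U_0'<0,\qquad rU_0''-U_0'>0,\qquad(U_0/U_0')'>0
\end{equation}
on $[0,R_1]$, hence on $[0,R]$ for some $R\in(R_1,11)$. For $x=r\theta$ we set
$$U=U_0+\eta W,\qquad W=(r+r^{3/2})\psi(\theta)+\epsilon x_1\log r,$$
where first $\epsilon>0$ and then $\eta>0$ will be chosen small.

To a function $w$ we associate the $6\times6$ matrix $\A[w]=\diag(rD^2w,w)$. To a symmetric $6\times6$ matrix $Y$ we associate the following quadratic form on $\theta^\perp\subset\R^5$:
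$$\Pi_\theta Y=Y|_{\theta^\perp}+\tfrac14(Y\theta\cdot\theta+Y_{66})\,\mathrm{Id}.$$
If $\Pi_\theta Y$ is indefinite, so is $Y$. A computation in polar coordinates gives
\begin{equation}\label{Pi}
\Pi_\theta\A[r^p\psi]=r^{p-1}\Big(\nabla^2\psi+\frac{p(p+3)+r}4\,\psi\,\mathrm{Id}\Big).
\end{equation}
The matrix $\mathcal B=\A[W]$ is a $C^1$ function of $(t,\theta)\in[0,\sqrt R]\times S^4$, where $t=\sqrt r$, and it is odd in $\theta$. For $\epsilon=0$, \eqref{Pi} gives $\Pi_\theta\mathcal B=(1+t)(\nabla^2\psi+k\psi\,\mathrm{Id})$ with $1\le k\le\frac{27}{16}+\frac{11}4<6$. For every $\epsilon$ it gives $\Pi_\theta\partial_t\mathcal B(0,\theta)=\nabla^2\psi+\frac{27}{16}\psi\,\mathrm{Id}$. By \eqref{cartan} and compactness we can fix $\epsilon>0$ such that
\begin{equation}\label{ind}
\Pi_\theta\mathcal B(t,\theta)\ \text{ and }\ \Pi_\theta\partial_t\mathcal B(0,\theta)\ \text{ are indefinite for all }(t,\theta)\in[0,\sqrt R]\times S^4.
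\end{equation}

\medskip\noindent\emph{Step 2: uniform indefiniteness.}
We claim that there is $c>0$ such that, for all small $\eta$, every matrix
$$Z=\A[U](x)-s\A[U](x'),\qquad x=r\theta,\ x'=r'\theta'\in\overline{B_R}\setminus\{0\},\quad0\le s\le1,$$
has an eigenvalue $\ge c|Z|$ and an eigenvalue $\le-c|Z|$. If not, there is a sequence with $\eta\to0$ and $Z\ne0$ along which $Z/|Z|$ tends to a semidefinite matrix. We pass to subsequences freely. Write $Z=Z_0+\eta Z_1$ according to $U=U_0+\eta W$.

The matrix
$$\A[U_0]=\diag\big(U_0'\,\mathrm{Id}+(rU_0''-U_0')\theta\otimes\theta,\ U_0\big)$$
is traceless. By \eqref{bessel}, from $s\A[U_0]$ with $s>0$ one recovers smoothly $\theta\otimes\theta$, $sU_0'$ and $sU_0$, and then $r$ and $s$. Thus $(s,r,\pm\theta)\mapsto s\A[U_0]$ is a smooth embedding of $(0,\infty)\times[0,R]\times\R P^4$. Consequently
$$|Z_0|\asymp d:=1-s+|r-r'|+\min\{|\theta-\theta'|,|\theta+\theta'|\}.$$
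Every tangent vector $T$ to the image at the point with parameters $(1,r,\pm\theta)$ is traceless, and $T|_{\theta^\perp}$ is a multiple of the identity. Hence $\Pi_\theta T=0$.

If $\eta|Z_1|=o(|Z_0|)$, the limit of $Z/|Z|$ is nonzero and traceless, hence indefinite. So we may assume that $d\le C\eta|Z_1|$, and in particular $Z_1\neq0$. Then $s\to1$, $t=\sqrt r$ and $t'=\sqrt{r'}$ have a common limit $t_0$, $\theta\to\theta_0$ and $\theta'\to\pm\theta_0$. Moreover $Z_0/(\eta|Z_1|)\to T$ with $\Pi_{\theta_0}T=0$, and $Z_1/|Z_1|\to Y$.

If $\theta'\to-\theta_0$, then $Z_1\to2\mathcal B(t_0,\theta_0)$. If $\theta'\to\theta_0$, then $|Z_1|\le C(d+|t-t'|)$, so $d\le C\eta|t-t'|$ and $t\ne t'$. Since $d\ge|t-t'|(t+t')$, it follows in this case that $t_0=0$ and $Z_1/(t-t')\to\partial_t\mathcal B(0,\theta_0)$.

In both cases $\Pi_{\theta_0}(T+Y)=\Pi_{\theta_0}Y$ is indefinite by \eqref{ind}. Hence $T+Y$ is indefinite, and so is $\lim Z/|Z|=(T+Y)/|T+Y|$. This contradiction proves the claim.

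\medskip\noindent\emph{Step 3: the operator.}
Let $\mathcal C$ be the cone of pairs $(X,z)=s(rD^2U(x),U(x))$, with $s\ge0$ and $0<r\le R$. For $K\ge2$ large and $\M^\pm=\M^\pm_{1/K,K}$ we have
\begin{equation}\label{compat}
\M^+(X-X')+z-z'\ge0\qquad\text{for all }(X,z),(X',z')\in\mathcal C.
\end{equation}
Indeed, let $Z=\diag(X-X',z-z')$. By Step 2, either $z-z'\ge c|Z|$ or $X-X'$ has an eigenvalue $\ge c|Z|$. The left hand side is at least $(c-5/K)|Z|$ in the first case and at least $(cK-5/K-1)|Z|$ in the second. Define
$$F(M)=\inf_{(X,z)\in\mathcal C}\{\M^+(M-X)-z\}.$$
By \eqref{compat}, $F(X)=-z$ for $(X,z)\in\mathcal C$. It follows that $F$ is finite and satisfies \eqref{F}, and that $F(D^2U)+U/r=0$ in $B_R^*$.

On $\mathcal C$ we have $|\tr X+z|\le C\eta|X|$, with $C$ independent of $\eta$. Also $\M^+(Y)\ge\tr Y+\frac12|Y|$. For small $\eta$ these give $F(M)\ge\tr M-C\eta|M|$, so $F(D^2\log r)\ge0$. If $d_-<2$, comparison would give $E_-\ge\min_{\partial B_1}E_-+\tau\log r$ in $B_1^*$ for all $\tau>0$. This is absurd, since $E_-$ would be positive and tend to zero at the origin. Thus $d_-\ge2$. As $d_+>1$, Theorem \ref{T2} (i) applies with $\gamma=1$.

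\medskip\noindent\emph{Step 4: conclusion.}
For small $\eta$, the set $\Omega=\{x\in B_R:U>0\}$ is a smooth domain close to $B_{R_1}$. The function $U$ solves \eqref{P} with $\gamma=\mu=1$, so $\bl_1\ge1$ and $U$ is a subsolution for $\bl_1$. Lemma \ref{comp} in $\Omega\setminus\overline{B_s}$, with $s\to0$, shows that $w=u_1/u_1(0)-U$ is nonnegative. Moreover $\M^-(D^2w)\le0$ in $\Omega^*$, and $w=O(r|\log r|)$ at the origin by Theorem \ref{T2} (i).

Choose $b<1$ so close to $1$ that $\M^-(D^2r^b)\ge0$. If $w\not\equiv0$, then $w>0$ in $\Omega^*$, and comparison gives $w\ge cr^b$ near the origin, a contradiction. Hence $u_1$ is a multiple of $U=1+\eta\epsilon x_1\log r+O(r)$, and Theorem \ref{T3} follows. \qed

\section{The case $\gamma=2$: proof of Theorem \ref{T4}}

\subsection{Homogeneous solutions}

\begin{prop}\label{hom}
For every $\alpha\in\R$ there is a unique pair $(h(\alpha),\Phi_\alpha)$, with $\Phi_\alpha$ positive and $(-\alpha)$-homogeneous, satisfying \eqref{Phi}. The maps $\alpha\mapsto h(\alpha)$ and $\alpha\mapsto\log\Phi_\alpha\in C(\partial B_1)$ are locally Lipschitz, and $h(\alpha)\le-\lambda\alpha^2+C|\alpha|$.
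\end{prop}

\begin{proof}
We identify functions on $\partial B_1$ with their $(-\alpha)$-homogeneous extensions. Norms and extrema are taken on $\partial B_1$. Fix $k\geq1$ such that $|\M^\pm(D^2r^{-\alpha})|\le(k-1)r^{-\alpha-2}$. For continuous $f\ge0$, the solutions of
$$F(D^2v)-kr^{-2}v=-r^{-2}f$$
in $\{1/n<r<n\}$ with zero boundary values increase with $n$ and lie between $0$ and $\|f\|_\infty r^{-\alpha}$. Their limit $Tf$ is the least nonnegative solution in $\R^N\setminus\{0\}$, so it is $(-\alpha)$-homogeneous by scaling. Touching $Tf-Tg$ from above and $Tf$ from below with multiples of $r^{-\alpha}$, we find
$$\|Tf-Tg\|_\infty\le\|f-g\|_\infty,\qquad\min Tf\ge\frac{\min f}{2k}.$$
By the H\"older estimates $T$ is compact. Schauder's theorem, applied to $f\mapsto(Tf+\epsilon)/\|Tf+\epsilon\|_\infty$ on $\{0\le f\le1\}$, gives $f_\epsilon>0$ with $\|f_\epsilon\|_\infty=1$ and $Tf_\epsilon+\epsilon=\nu_\epsilon f_\epsilon$. Here $\frac1{2k}\le\nu_\epsilon\le1+\epsilon$. Letting $\epsilon\to0$ along a subsequence, we obtain $Tf=\nu f$. Then $\Phi_\alpha=f$ satisfies \eqref{Phi} with $h(\alpha)=\nu^{-1}-k\in[-k,k]$. It is positive by the strong maximum principle.

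Let $w>0$ be $(-\alpha)$-homogeneous with $F(D^2w)+\mu r^{-2}w\le0$. For some $\tau>0$, the function $w-\tau\Phi_\alpha$ is nonnegative and vanishes at a point. Testing its Pucci inequality there with the zero function gives $\mu\le h(\alpha)$. In the same way $\mu\ge h(\alpha)$ if $w$ is a subsolution. This proves that $h(\alpha)$ is unique, and then $\Phi_\alpha$ is unique by the strong maximum principle. The subsolution $r^{-\alpha}$ gives the upper bound for $h$.

For $\alpha,\beta$ in a bounded interval, Harnack's inequality and the gradient estimate give $\Phi_\alpha\ge cr^{-\alpha}$ and $|D\Phi_\alpha|\le C\Phi_\alpha/r$. Therefore the $(-\beta)$-homogeneous function $w=r^{\alpha-\beta}\Phi_\alpha$ satisfies
$$|F(D^2w)+h(\alpha)r^{-2}w|\le C|\alpha-\beta|r^{-2}w$$
in the viscosity sense. By the previous paragraph, $|h(\alpha)-h(\beta)|\le C|\alpha-\beta|$. Let $\tau=\min w/\Phi_\beta\le1$. Harnack's inequality with right hand side gives $0\le w-\tau\Phi_\beta\le C|\alpha-\beta|$ on $\partial B_1$. The normalization then yields $1-\tau\le C|\alpha-\beta|$, which completes the proof.
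\end{proof}

\subsection{A discrete Riccati inequality}

We attach to a positive solution two sequences of local homogeneity exponents, $a_k$ and $b_k$. Up to constants, the first decreases at least as fast as the solutions of $a'=h(a)-\mu$, and the second at most as fast.

Throughout, $0\le\mu\le\bl_2+1$ and $u$ is a positive solution of $F(D^2u)+\mu r^{-2}u=0$. There is $C_0$ such that $|Du|\le C_0u/s$ on $\partial B_s$ whenever $u$ is a solution in $\{s/2<r<2s\}$. Fix $R>C_0$ such that all maximum points of $h$ lie in $[1-R,R-1]$, and let $J=[-R,R]$. Let $C_J$ be a Lipschitz constant of $\alpha\mapsto\log\Phi_\alpha|_{\partial B_1}$ on $J$. Set $L=2C_J+1$ and $r_k=e^{-kL}$. For $\alpha\in J$ define
$$
m_k(\alpha)=\min_{\partial B_{r_k}}\log\frac u{\Phi_\alpha},\qquad M_k(\alpha)=\max_{\partial B_{r_k}}\log\frac u{\Phi_\alpha},
$$
and $p_k=m_{k+1}-m_k$, $P_k=M_{k+1}-M_k$. Since $\log\Phi_\alpha(r_k\theta)=\alpha kL+\log\Phi_\alpha(\theta)$, whenever these functions are finite we have that
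\begin{equation}\label{slope}
\text{all difference quotients of }p_k\text{ and }P_k\text{ on }J\text{ lie in }[-2L,-1].
\end{equation}
If $u$ is a solution in $\{r_{k+1}/2<r<2r_k\}$, the gradient bound along rays shows that $p_k(\alpha)$ and $P_k(\alpha)$ differ from $-\alpha L$ by at most $C_0L$. Thus $p_k$ has a unique zero $a_k\in J$, and $P_k$ has a unique zero $b_k\in J$.

\begin{lemme}\label{ric}
Let $u$ be a positive solution in $Q=\{r_{k+2}<r<r_k\}$, continuous in $\overline Q$. The following statements hold with constants independent of $u$, $k$, $\mu$ and $\alpha$.
\begin{itemize}
\item[(a)] Let $u>0$ in $\overline Q$, $\alpha\in J$ and $h(\alpha)\le\mu$. If $p_k(\alpha)\le0$, then $p_{k+1}(\alpha)\le-c(\mu-h(\alpha))$.
\item[(b)] Let $\mu\ge\max h$ and $S_k=\{\alpha\in J:\ M_{k+1}(\alpha)\ge\max(M_k(\alpha),M_{k+2}(\alpha))\}$, where $M_k$ and $M_{k+2}$ may be $-\infty$. Then
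$$\int_{S_k}\frac{d\alpha}{\mu-h(\alpha)}\le C.$$
\end{itemize}
\end{lemme}

\begin{proof}
By scaling we take $k=0$. Let $\epsilon=\mu-h(\alpha)\ge0$ and $\Phi=\Phi_\alpha$, and note that $\Phi\asymp1$ in $Q$.

(a) Normalize $u$ so that $\min\{m_0,m_2\}=0$. By Lemma \ref{comp}, $w=u-\Phi\ge0$, and
$$\M^-(D^2w)\le-r^{-2}(\mu w+\epsilon\Phi)\le-c\epsilon.$$
If $w\equiv0$, then $\epsilon=0=p_1$. Otherwise $w>0$ in $Q$, so $m_0\ge m_1>0$ and hence $m_2=0$. Comparison with a multiple of the solution of $\M^-(D^2v)=-1$ in $Q$, $v=0$ on $\partial Q$, gives $w\ge c\epsilon$ on $\partial B_{r_1}$. Since $\epsilon$ is bounded, $p_1=-m_1\le-c'\epsilon$.

(b) Let $\alpha\in S_0$ and normalize $u$ so that $\max_{\overline Q}u/\Phi=1$. Then $w=\Phi-u$ is nonnegative, vanishes somewhere in $\overline Q$, and satisfies
$$\M^-(D^2w)\le r^{-2}(\epsilon\Phi-\mu w)\le C\epsilon.$$
Let $g_j=\min_{\partial B_{r_j}}w/\Phi=1-e^{M_j}$. Since $\alpha\in S_0$, the ABP estimate gives $g_1\le\min\{g_0,g_2\}\le C\epsilon$.

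For $j=0,2$, let $\chi_j$ solve $\M^-(D^2\chi_j)=0$ in $Q$, with value $1$ on $\partial B_{r_j}$ and $0$ on the other boundary sphere. The ABP estimate also gives $w\ge cg_j\chi_j-C\epsilon$ in $Q$. Evaluating on $\partial B_{r_1}$, we get $g_j\le C(g_1+\epsilon)$. Since $M_1\le0$, it follows that
\begin{equation}\label{gap}
1-e^{M_j(\alpha)-M_1(\alpha)}\le g_j\le C\epsilon\qquad(j=0,2).
\end{equation}

If $M_0$ or $M_2$ is $-\infty$, this says that $\epsilon\ge c$. Otherwise let $\beta\in S_0$. By \eqref{slope}, $P_0(\alpha)\ge\beta-\alpha$ if $\beta>\alpha$, and $-P_1(\alpha)\ge\alpha-\beta$ if $\beta<\alpha$. So \eqref{gap} gives $|\alpha-\beta|\le C\epsilon$. In both cases $\diam S_0\le C(\mu-h(\alpha))$ for every $\alpha\in S_0$, and (b) follows.
\end{proof}

Whenever $a_k$ and $a_{k+1}$ are defined, part (a) and \eqref{slope} give
\begin{equation}\label{step}
a_k\le\alpha\le R\ \text{ and }\ h(\alpha)\le\mu\quad\Longrightarrow\quad a_{k+1}\le\alpha-c(\mu-h(\alpha)).
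\end{equation}
Taking $\alpha=a_k$ and using that $h$ is Lipschitz on $J$, we obtain
\begin{equation}\label{time}
\int_{a_{k+1}}^{a_k}\frac{d\alpha}{\mu-h(\alpha)}\ge c\qquad\text{if }\mu\ge\max h\text{ and }\mu>h(a_k).
\end{equation}

\subsection{The eigenvalue, the eigenfunction and their stability}

\begin{proof}[Proof of Theorem \ref{T4} (i)]
The functions $\Phi_\alpha$ show that $\bl_2\ge\max h$. If the inequality were strict, \eqref{step} applied to $u_2$ would give $a_k\to-\infty$. This is impossible, since $a_k\in J$.

If $d_+>2$, Lemma \ref{ode} shows that $w=\rho_+^{(2-d_+)/2}$ satisfies $F(D^2w)\le-cr^{-2}w$, so $\bl_2>0$. The remaining cases are covered by Propositions \ref{polar} and \ref{nonpolar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (ii)]
Let $u=u_2$, $\Phi=\Phi_{\bar\alpha}$ and $\Theta(s)=\max_{\partial B_s}u/\Phi$ for $s\le1$. In this proof $m_k,M_k,p_k,P_k$ are evaluated at $\bar\alpha$. By Lemma \ref{comp} and the strong maximum principle, $u<\Theta(s)\Phi$ in $\Omega\setminus\overline{B_s}$. Hence $\Theta$ is strictly decreasing, $P_k>0$ and $b_k>\bar\alpha$. By Harnack's inequality, $m_k\ge M_k-C\ge M_0-C$.

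By \eqref{step}, the sequence $a_k$ decreases to a maximum point of $h$. If this point were smaller than $\bar\alpha$, \eqref{slope} would give $m_k\to-\infty$. Therefore $a_k\downarrow\bar\alpha$ and $0\le p_k\to0$.

By Lemma \ref{comp}, $w=e^{-m_{k-1}}u-\Phi$ is nonnegative for $r_{k+2}\le r\le r_{k-1}$. The minimum of $w/\Phi$ on $\partial B_{r_k}$ is $e^{p_{k-1}}-1$, which tends to zero. Harnack's inequality shows that $w/\Phi\to0$ uniformly for $r_{k+1}\le r\le r_k$. This proves that $u=(1+o(1))\Theta(r)\Phi$.

Let
$$\mathcal T(a)=\int_a^{\bar\alpha+1}\frac{d\alpha}{\bl_2-h(\alpha)}\qquad(a\ge\bar\alpha),$$
so that $\mathcal T(A(t))=t$ and $\mathcal T(\bar\alpha)=+\infty$. By \eqref{time}, $\mathcal T(a_{k+1})\ge\mathcal T(a_k)+c$. If $b_{k+1}<b_k$, then $S_k=[b_{k+1},b_k]$. So Lemma \ref{ric} (b) gives $\mathcal T(b_{k+1})\le\mathcal T(b_k)+C$ for all $k$. Hence $a_k\le A(c'k)$ and $b_k\ge A(C'k)$ for large $k$. By \eqref{slope},
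$$
M_0+\sum_{k<n}(b_k-\bar\alpha)\le M_n=\log\Theta(r_n)\le m_n+C\le m_0+C+2L\sum_{k<n}(a_k-\bar\alpha).
$$
The function $A-\bar\alpha$ is positive and decreasing, so $I(\tau t)\asymp I(t)$ for each fixed $\tau>0$. Comparing sums with integrals and using the monotonicity of $\Theta$, we obtain the bounds for $\log\Theta$. Finally, the substitution $\alpha=A(s)$ shows that $I(\infty)$ is the integral in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} (iii)]
Let $\alpha>0$, and let $\phi$ be the eigenfunction associated with $\nu=\bl(V_\epsilon,\Omega_n)$. The quotient $\phi/\Phi_\alpha$ attains its maximum $\tau>0$ at a point of $\Omega_n^*$. Testing the Pucci inequality for $\tau\Phi_\alpha-\phi$ there with the zero function gives $h(\alpha)\le\nu r^2V_\epsilon\le\nu$. Since $h(0)=0$, Lemma \ref{reg} yields $\bl_2^0\ge\max_{\alpha\ge0}h$.

Suppose that this inequality is strict, and let $u$ be the solution given by Lemma \ref{reg}. Taking $\alpha=\max\{a_k,0\}$ in \eqref{step}, we get $a_{k+1}\le\max\{a_k,0\}-c$. Thus $a_k\le-c$ and $p_k(0)\le-c$ for large $k$. Since $\Phi_0=1$, this contradicts $\inf_{B_1^*}u>0$. Hence $\bl_2^0=\max_{\alpha\ge0}h$. If $d_-\ge2$, this number equals $\bl_2$ by Proposition \ref{polar}.

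Let now $\nu_n$ be the principal eigenvalue of the annulus $\{r_n<r<1\}$ with weight $r^{-2}$, and let $u$ be its eigenfunction. By Theorem \ref{T1} and statement (i), $\nu_n\downarrow\bl_2$. Also $\nu_n>\bl_2$, since otherwise Lemma \ref{comp} would give $\tau u\le\Phi_{\bar\alpha}$ for all $\tau>0$. For $\mu>\bl_2$ set
$$G(\mu)=\int_\R\frac{d\alpha}{\mu-h(\alpha)}.$$
By Proposition \ref{hom} and the choice of $R$, the contribution of $\R\setminus J$ is bounded independently of $\mu$.

Let $n$ be large. Since $M_0=M_n=-\infty$, the sets $S_0,\dots,S_{n-2}$ cover $J$, and Lemma \ref{ric} (b) gives $G(\nu_n)\le Cn$. The numbers $a_1,\dots,a_{n-2}$ are defined, and \eqref{time} gives $G(\nu_n)\ge c(n-3)$.

Finally, fix an integer $j$ with $\Omega\subset B_{e^{jL}}$. If $r_{n+1}<\delta\le r_n$, domain monotonicity and scale invariance give $\nu_{n+1+j}\le\bl_{2,\delta}\le\nu_n$. Since $G$ is decreasing, $G(\bl_{2,\delta})\asymp n\asymp|\log\delta|$.
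\end{proof}

\begin{rema}\label{ex}
Since $h$ is locally Lipschitz, Theorem \ref{T4} (iii) implies
$$c\,\delta^C\le\bl_{2,\delta}-\bl_2\le\frac C{|\log\delta|}\qquad\text{for small }\delta.$$
For Pucci's operators with $\tilde N_+>2$, $h$ is a parabola near its maximum and the rate is $|\log\delta|^{-2}$. Formula \eqref{hrad} shows that both extreme behaviors occur.

For $N=9$ and the convex operator $F=\max\{\tr,\M^+_{2,3}\}$, one has $h(\alpha)=\min\{\alpha(7-\alpha),\alpha(13-3\alpha)\}$ for $\alpha\ge0$, and $h<0$ for $\alpha<0$. Thus $\bl_2=12$, and $h$ has a corner at $\bar\alpha=3$. In every domain $r^3u_2$ has a finite positive limit at the origin, and $\bl_{2,\delta}-\bl_2\le C\delta^c$.

For $N=4$ and $F=\min_{1\le s\le2}s^{-2}\M^-_{1,(2s+1)/3}$, one has $h(\alpha)=\max_{1\le s\le2}\alpha(2s-\alpha)/s^2$ for $\alpha\ge0$, and $h<0$ for $\alpha<0$. Here $h=\bl_2=1$ on the whole interval $[1,2]$, and $\bl_{2,\delta}-\bl_2\asymp|\log\delta|^{-1}$.
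\end{rema}

\section{The case $\gamma>2$: proof of Theorem \ref{T5}}

Constant functions show that $\bl_\gamma\ge0$. Let $Q=B_2\setminus\overline{B_1}$. For small $s$ we have $sQ\subset\Omega^*$, so scaling gives
$$\bl_\gamma\le\bl(r^{-\gamma},sQ)=s^{\gamma-2}\,\bl(r^{-\gamma},Q).$$
The last eigenvalue is finite, and the conclusion follows as $s\to0$. \qed

\end{document}
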